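\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Dd}{{\mathsf D}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}

\title{On the planar polynomial images of $\R^n$ and their ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
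We determine which two-dimensional semialgebraic sets $S\subset\R^2$ with more than one point at infinity are images of polynomial maps $\R^n\to\R^2$. They are those that are connected by analytic paths and whose ends are joined by chains of polynomial curves that are limits of paths in $S$. The same criterion holds for all planar semialgebraic sets that contain arbitrarily large discs. Nothing is assumed about the singularities of $S$, either at finite distance or at infinity. The condition on the ends is necessary in every dimension, and it implies the connectedness theorem of Fernando and Ueno.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Call $S\subset\R^m$ a \emph{polynomial image} if $S=f(\R^n)$ for some $n\geq1$ and some map $f:\R^n\to\R^m$ with polynomial components. Such a set is semialgebraic. It is also \emph{connected by analytic paths}: any two of its points are the extremities of an analytic path $[0,1]\to S$. We denote with $S_\infty$ the intersection of the closure of $S$ in $\R\PP^m$ with the hyperplane at infinity.

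The problem of characterizing polynomial images was posed by Gamboa in 1990 \cite{g}. It is difficult even in the plane, where the case of the open quadrant was settled only in \cite{fg1}. Complete answers are available for one-dimensional sets \cite{f1} and for convex polyhedra, their interiors and their complements \cite{fgu,fu2}. Further planar examples appear in \cite{fg2,u}. For Nash maps, connectedness by analytic paths is the only condition \cite{f2}. Polynomial maps are subject to additional restrictions at infinity. The main one is due to Fernando and Ueno \cite{fu1}: \emph{if $S$ is a polynomial image, then $S_\infty$ is connected}. Our purpose is to find the exact condition behind their theorem and to show that it suffices in the plane.

\subsection{Main results}
Let $S\subset\R^m$ be an unbounded semialgebraic set. For $R$ large the connected components of $S\cap\{\|p\|>R\}$ are unbounded and finite in number, and they correspond bijectively to each other when $R$ increases. They are the \emph{ends} of $S$.

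\begin{defn}\label{link}
Two ends $e,e'$ of $S$ are \emph{linked} if there exist polynomial maps $\gamma_j:\R\to\R^m$ of bounded degree that converge to a non-constant polynomial map $\gamma$ and satisfy:
\begin{itemize}
\item $\gamma_j([-j,j])\subset S$ for each $j\geq1$,
\item for each large $s$, we have $\gamma_j(-s)\in e$ and $\gamma_j(s)\in e'$ if $j$ is large.
\end{itemize}
The \emph{graph of ends} $\Lambda(S)$ has the ends of $S$ as vertices and the linked pairs as edges.
\end{defn}

For instance, a polynomial curve contained in $S$ links the ends that contain its two extremes. In general $\gamma$ may run along the boundary of $S$. We prove the following.

\begin{thm}\label{main1}
Let $S\subset\R^2$ be a two-dimensional semialgebraic set with more than one point at infinity. Then $S$ is a polynomial image if and only if $S$ is connected by analytic paths and $\Lambda(S)$ is connected.
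\end{thm}

The set $S$ need not be open or closed, its interior may be disconnected, and it may have arbitrarily thin ends. Theorem \ref{main1} is a consequence of the next two results. The first one also covers many sets with a single point at infinity.

\begin{thm}\label{main2}
Let $S\subset\R^2$ be a semialgebraic set that contains arbitrarily large discs. The following assertions are equivalent:
\begin{itemize}
\item[(i)] $S$ is a polynomial image.
\item[(ii)] There exists $d$ such that any two points of $S$ are joined by a polynomial path $[0,1]\to S$ of degree $\leq d$.
\item[(iii)] $S$ is connected by analytic paths and $\Lambda(S)$ is connected.
\end{itemize}
\end{thm}

\begin{thm}\label{main3}
Let $S\subset\R^m$ be an unbounded semialgebraic set that satisfies {\rm(ii)}, for instance the image of a non-constant polynomial map. Then $\Lambda(S)$ is connected.
\end{thm}

The points at infinity of an end form a connected set, because this set is a decreasing intersection of compact connected subsets of $\R\PP^m$. Two linked ends share the point at infinity of $\gamma$. Thus Theorem \ref{main3} contains the result of \cite{fu1} quoted above, and Section \ref{s5} shows that it is strictly stronger. If there is only one end, the condition on $\Lambda(S)$ disappears.

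\begin{cor}
A planar semialgebraic set that has one end and contains arbitrarily large discs is a polynomial image if and only if it is connected by analytic paths.
\end{cor}

With two ends the answer can be of arithmetic nature. For $R$ large the set
$$
\{y<R\}\cup\{x>0,\ y>0,\ x^\theta<y^2-x^3<2x^\theta\}
$$
is a polynomial image if $\theta=\frac35$, but not if $\theta=\frac12$ or $\theta=\frac34$ (Example \ref{dav}).

Our results do not settle the whole planar problem. The two-dimensional sets that remain undecided have a single point at infinity, and their area inside the disc of radius $\rho$ grows like $\rho^\delta$ with $0<\delta\leq1$ (see \S\ref{rest}). We also make no attempt to minimize $n$.

\subsection{Strategy of the proof and structure of the article}
To prove sufficiency we sweep $S$ with polynomial curves that pass through a common point and depend regularly on a parameter. A change of speed along the curves then removes the denominators. There are three main ingredients:
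\begin{itemize}
\item A \emph{gluing lemma}, which joins polynomial curves near infinity without leaving an end, however thin it is. We apply it repeatedly, from the thinnest ends to the widest ones.
\item Newton's method, which provides rational families of curves that touch a possibly non-rational boundary.
\item Congruence conditions, which keep the curves inside $S$ when they cross points that are not interior.
\end{itemize}
Approximation with prescribed jets is used to construct polynomial paths inside semialgebraic sets in \cite{fu3,f3}. The replacement of Puiseux series by their truncations goes back to the rational curve selection lemma of \cite{fu1}. Planar ends are studied by means of Puiseux series in \cite{mn}. The gluing lemma follows the general pattern of formal patching.

Section \ref{s2} contains the preliminaries and Section \ref{s3} the gluing lemma. We prove the three theorems in Section \ref{s4}. In Section \ref{s5} we present examples and discuss the remaining case.

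\section{Preliminaries}\label{s2}

Our reference for semialgebraic geometry is \cite{bcr}. We write $\Dd(p,r)$ for the open disc of center $p$ and radius $r$, which is empty if $r=0$. A \emph{box} is a finite product of intervals of any type. A function is \emph{regular} on a box if it is a quotient of polynomials whose denominator has no zero there.

Let $\RR$ be the real closed field of algebraic Puiseux series in a positive infinitesimal $\veps$, that is, of germs at $0^+$ of semialgebraic functions. A first order statement with parameters in $\RR$ holds over $\RR$ if and only if it holds over $\R$ for all small values $\veps>0$. An element of $\RR$ is \emph{bounded} if it has a finite limit at $\veps=0$. We use the same symbol for a semialgebraic set and its extension to $\RR$.

\subsection{Ends of planar sets}\label{ends}
In this subsection and in Section \ref{s3}, $S\subset\R^2$ is an unbounded two-dimensional semialgebraic set connected by analytic paths. Let $Z$ be the Zariski closure of $\partial S:=\cl(S)\setminus\Int(S)$. An analytic path that ends outside $Z$ meets $Z$ finitely many times, so $S\subset\cl(\Int(S))$.

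Choose linear coordinates $(x,y)$ such that the vertical direction is not a point at infinity of $Z$. Then $Z$ contains no vertical segment. For $R$ large each connected component of $\Int(S)\cap\{|x|>R\}$ is a \emph{band}
$$
\{\pm x>R,\ \nu^-(x)<y<\nu^+(x)\}.
$$
Each $\nu^\pm$ is either infinite or a Puiseux series in decreasing powers of $|x|$ with exponents $\leq1$. In the latter case $\nu^\pm$ is Lipschitz, and its graph is either contained in $S$ or disjoint from $S$. A band with both $\nu^\pm$ finite is the only band of its end $e$. We then define the \emph{width} $\omega(e)$ as the leading exponent of $\nu^+-\nu^-$. All other ends have width $1$. Thus $S$ contains arbitrarily large discs if and only if some end has positive width.

If $\omega(e)<1$, the series $\nu^-$ and $\nu^+$ have the same terms of exponent $>\omega(e)$. The sum of these terms is the \emph{core} $\varphi_e$ of $e$. If $\omega(e)=1$, we set $\varphi_e:=0$. In both cases each band of $e$ determines limits
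\begin{equation}\label{beta}
\beta^\pm:=\lim_{|x|\to\infty}\frac{\nu^\pm(x)-\varphi_e(x)}{|x|^{\omega(e)}},\qquad-\infty\leq\beta^-<\beta^+\leq+\infty.
\end{equation}

Unless $S$ contains the complement of a disc, an end $e$ meets each large circle in an arc. The extremities of these arcs describe the two \emph{sides} of $e$, each of which is the upper or the lower boundary of a band of $e$. If $\omega(e)=1$, the directions strictly between the limit directions of the sides form a connected open cone $\Delta_e\subset\R^2\setminus\{0\}$. If there are no sides, we put $\Delta_e:=\R^2\setminus\{0\}$. All large dilates of a compact subset of $\Delta_e$ lie in $\Int(e)$. For each band of $e$ the cone $\Delta_e$ contains $\{\pm x>0,\ \beta^-|x|<y<\beta^+|x|\}$.

If $S$ contains arbitrarily large discs, we fix an end $e_*$ of maximal width $\omega_*>0$. We may assume that it has a band in $\{x>0\}$. Pick a real number $\xi\in(\beta^-,\beta^+)$ for this band and define
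$$
\varphi_*(x):=\varphi_{e_*}(x)+\xi x^{\omega_*},\qquad\gamma_*(z):=(z^{q_*},\varphi_*(z^{q_*})),
$$
where $q_*$ is a common denominator of $\omega_*$ and the exponents of $\varphi_{e_*}$. The map $\gamma_*$ is polynomial, and there exist $z_0,\theta_*>0$ such that
\begin{equation}\label{axis}
\Dd(\gamma_*(z),\theta_*z)\subset e_*\quad\text{for all $z\geq z_0$.}
\end{equation}

\subsection{Two approximation lemmas}

\begin{lem}\label{weier}
Let $K$ be a compact box, $I$ a compact interval, $t_1,\ldots,t_l\in I$ distinct points and $\pi:=\prod_i(t-t_i)$. Let $f:K\times I\to\R$ be continuous. Suppose that near each $K\times\{t_i\}$ it is a finite sum of products of a regular function on $K$ and an analytic function of $t$. Then for all $N\geq1$ and $\theta>0$ there exists a polynomial $P$ in $t$, with coefficients regular on $K$, such that $|f-P|\leq\theta|\pi|^N$.
\end{lem}
\begin{proof}
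Let $P_0$ be the Hermite polynomial that agrees with $f$ modulo $(t-t_i)^N$ for each $i$. Apply Weierstrass' theorem to the continuous function $(f-P_0)/\pi^N$ on $K\times I$.
\end{proof}

\begin{lem}\label{newton}
Let $n_0(\veps),n_1(\veps)$ be Nash germs at $0\in\R$. There exist rational functions $f_0,f_1$ of $(\veps,w)$, regular at the origin, and a Nash germ $w(\veps)$ with $w(0)=0$ such that near the origin
$$
|f_1-n_1|\leq n_0-f_0\quad\text{and}\quad f_j(\veps,w(\veps))=n_j(\veps)\quad\text{for $j=0,1$.}
$$
\end{lem}
\begin{proof}
Let $w(\veps)$ be a primitive element over $\R(\veps)$ of the field $E:=\R(\veps,n_0,n_1)\subset\R((\veps))$. After subtracting a long initial segment and dividing by a power of $\veps$, we may assume that $w(0)=0$ and that all other conjugates of $w(\veps)$ have negative order. Its irreducible equation $Q\in\R[\veps,w]$ then satisfies $\partial_wQ(0,0)\neq0$. So the local ring of the curve $\{Q=0\}$ at the origin is the valuation ring $E\cap\R[[\veps]]$, and $n_j=R_j(\veps,w(\veps))$ for some $R_j$ regular at the origin.

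Put $G_j:=R_j-Q\,\partial_wR_j/\partial_wQ$. Both $G_j-n_j$ and $\partial_wG_j$ vanish along the curve, so $|G_j-n_j|\leq CQ^2$ for a constant $C$. Take $f_0:=G_0-2CQ^2$ and $f_1:=G_1$.
\end{proof}

\section{Gluing polynomial curves at infinity}\label{s3}

\subsection{Blocks}
Our curves depend on a parameter $\kappa$ in a box $K$ and on a small parameter $\veps>0$. We use the following rings:
\begin{itemize}
\item $\Aa_0$, the regular functions on $K$.
\item $\Aa$, the rational functions of $(\kappa,\veps)$ whose denominators have no zero on $K\times\{0\}$. We have $\Aa/\veps\Aa=\Aa_0$.
\item $\Bb:=\Aa\otimes_\R\R\{t\}$, where $\R\{t\}$ is the ring of convergent power series.
\end{itemize}
A bar denotes reduction modulo $\veps$. \emph{All estimates, and the expression `for small $\veps$', are understood to be locally uniform in $\kappa$.}

\begin{defn}\label{block}
A \emph{block} over $K$ from an end $e$ to an end $e'$ is a pair $(c,g)$ with the following properties.
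\begin{itemize}
\item[(B1)] $g\in\Aa[t]$ is monic and $\ol{g}=t^\mu$ for some $\mu\geq0$.
\item[(B2)] $c=(x,y)=\veps^{-a}(X,Y)$, where $a\geq1$ and $X,Y\in\Aa[t]+g^2\Bb$. The series $\ol{X}$ is non-zero and independent of $\kappa$. Its order $k$ at $t=0$ is the \emph{order} of the block.
\item[(B3)] There exist $\delta,M>0$ such that $\Dd(c(t),\veps^Mg(t)^2)\subset S$ for $|t|\leq\delta$ and small $\veps$.
\item[(B4)] For fixed small $t<0$ the point $c(t)$ lies in a band of $e$ for small $\veps$, and the limit of $\veps^{a\omega(e)}(y-\varphi_e(x))$ as $\veps\to0$ is independent of $\kappa$. The same holds for $t>0$ and $e'$.
\end{itemize}
If $k=0$, we also require that $\ol{X}{}'(0)\neq0$ and that the two bands in (B4) coincide. The points $c(t)$, where $t$ is a real zero of $g$, are the \emph{stops} of $(c,g)$.
\end{defn}

The stops are not required to belong to $S$. They are the points that the gluing lemma keeps fixed. By a \emph{reparametrization} of a block we mean a substitution $\veps\mapsto C\veps^n$ with $C>0$ and $n\geq1$, possibly followed by $t\mapsto-t$ if $k=0$. We need two types of blocks.

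\begin{lem}\label{linkblock}
Let $e,e'$ be ends linked by a curve $\gamma$ whose point at infinity is not the vertical direction. Then there exists a block of positive order from $e$ to $e'$, with no parameter $\kappa$, whose stops belong to $S$.
\end{lem}
\begin{proof}
Let $\Sigma\subset\partial S$ be a finite set outside which $\partial S$ is locally the graph of a Nash function of $x$, either contained in $S$ or disjoint from $S$. Near a point of $(S\cap\partial S)\setminus\Sigma$ the set $S$ consists of this graph and exactly one of its two sides.

Fix a large real number $s_0$. By transfer there exists $c\in\RR[s]^2$, infinitely close to $\gamma$, that maps $I:=[-1/\veps,1/\veps]$ into $S$ and satisfies $c(-s_0)\in e$ and $c(s_0)\in e'$. The set $c^{-1}(\Sigma)\cap I=\{\tau_1,\ldots,\tau_r\}$ is finite. After shrinking $I$ slightly, it lies in the interior of $I$. We perform two arbitrarily small perturbations over $\RR$.

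\smallskip\noindent{\bf Step 1.} \emph{We may assume $c(s)\in\Int(S)$ for $s\in I\setminus\{\tau_1,\ldots,\tau_r\}$.}

Let $T^+$ (resp.\ $T^-$) be the set of $s\in I$ such that $c(s)\in\partial S\setminus\Sigma$ and $S$ lies above (resp.\ below) $\partial S$ at that point. These semialgebraic sets have closures that meet only at points $\tau_j$. So there exists $P\in\RR[s]$ that is positive on $T^+$, negative on $T^-$, and vanishes to an arbitrarily high order at each $\tau_j$.

On each side of $\tau_j$, either $c(s)$ is interior or it runs along a half-branch of $\partial S$. In the first case its distance to $\partial S$ is at least a power of $|s-\tau_j|$. In the second case the vertical segment that starts at $c(s)$ and enters $\Int(S)$ has at least such a length. Hence $c+(0,\lambda P)$ has the required property near each $\tau_j$ for small $\lambda>0$. It has it elsewhere too, because the rest of $I$ is closed and bounded over $\RR$.

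\smallskip\noindent{\bf Step 2.} \emph{We may assume in addition that the $\tau_j$ and the coefficients of $c$ belong to $\R(\veps^{1/q})$ for some $q$.}

Fix $j$ and take the real point $c(\tau_j)$ as the origin. Write $x=\pm\zeta^k$ and $y=\sum_n\alpha_n\zeta^n$, where $\zeta$ is a Nash local coordinate at $\tau_j$ and $\alpha_n\in\RR$. The half-branches of $\partial S$ at the origin are graphs of Puiseux series $\nu$ with real coefficients. By Step 1, on each side of $\tau_j$ every difference $y-\nu(x)$ has a non-zero leading term in $|\zeta|$. Let $N$ be an integer that bounds their exponents.

We now move slightly the following data: the point $\tau_j$, the first $N$ Taylor coefficients of $\zeta$, and those $\alpha_n$ with $n\leq N$ that are not real. The coefficients involved in a cancellation with some $\nu$ are real, so they are not moved. Hence the leading terms keep their exponents and their signs.

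The data determine rationally the jets of $x$ and $y$ at $\tau_j$ of orders $N+k-1$ and $N$. By Hermite interpolation, $c$ is a rational function of the data for all $j$ and of finitely many free coefficients. For all nearby values of these arguments, the new curve stays in the same components of $\RR^2\setminus\partial S$ on a punctured neighborhood of the new $\tau_j$ of fixed size. Outside these neighborhoods it stays in the open set $\Int(S)$. The claim follows because Laurent polynomials in roots of $\veps$ are dense in $\RR$.

\smallskip\noindent{\bf Step 3.} \emph{Conclusion.}

Replace $\veps$ by a suitable high power of itself. Then the $\tau_j$ and the coefficients of $c$ lie in $\R(\veps)$, we have $c-\gamma=O(\veps^{1+\deg c})$, and the unbounded $\tau_j$ satisfy $|\tau_j|>2/\veps$. Put $g:=\prod(t-\veps\tau_j)^{N'}$, where the product runs over the bounded $\tau_j$. By \L ojasiewicz's inequality over $\RR$ \cite[\S2.6]{bcr}, the pair $(c(t/\veps),g)$ satisfies (B3) for $|t|\leq1$ if $N'$ and $M$ are large. It satisfies (B2) with $a=k=\deg\gamma$. Finally, $c$ remains outside a large disc for $s_0\leq|s|\leq1/\veps$, so it does not change end there. This gives (B4).
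\end{proof}

\begin{example}[Touching blocks]\label{touch}
Consider a side of an end $e$ of width $\omega$. Suppose it is the upper boundary $\nu^+$ of a band; the other case is symmetric. Put $x:=\pm\veps^{-a}(1+t)$, with the sign of the band. If $a$ is sufficiently divisible,
$$
n(\veps,t):=\veps^{a\omega}(\nu^+(x)-\varphi_e(x))
$$
is a Nash germ at the origin. Write $n=A_0+A_1t+\veps(n_0(\veps)+n_1(\veps)t)+O(t^2)$ with $A_0,A_1\in\R$, and let $f_0,f_1$ be as in Lemma \ref{newton}. For $(w,\lambda)\in K:=[-w_0,w_0]\times[0,1]$ define
$$
y:=\varphi_e(x)+\veps^{-a\omega}\big(A_0+A_1t+\veps(f_0-\lambda+f_1t)-Ct^2\big),\qquad g:=t.
$$
If $C$ is large and $w_0,t,\veps$ are small, then $\nu^+(x)-y\geq\veps^{-a\omega}(\veps\lambda+t^2)$, while $y-\nu^-(x)$ is at least a positive constant times $\veps^{-a\omega}$. So we have a block of order $0$ from $e$ to $e$, which we call the \emph{touching block} of this side.

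Its only stop belongs to $S$ if $\lambda>0$, and also for $\lambda=0$ if the side is contained in $S$. For $\lambda=0$ and $w=w(\veps)$ the stop is the point of the side with abscissa $\pm\veps^{-a}$.
\end{example}

\subsection{The gluing lemma}

\begin{lem}\label{glue}
Let $l\geq2$. For $i=1,\ldots,l$ let $(c_i,g_i)$ be a block over $K$ of order $k_i$ from $e_{i-1}$ to $e_i$. Suppose that $d:=\sum_ik_i>0$, that $e_1,\ldots,e_{l-1}$ have the same width $\omega$, and that one of the following holds:
\begin{itemize}
\item[(a)] $e_0$ and $e_l$ have width $>\omega$.
\item[(b)] $e_0=e_l=e_*$, $\omega=\omega_*$ and $\omega d$ is an even integer.
\end{itemize}
After reparametrizing the blocks, there exist $c=(x,y)\in\Aa[1/\veps][t]^2$, a monic $g\in\Aa[t]$ and $M'>0$ with the following properties for small $\veps$. The stops of $(c,g)$ are those of the given blocks, and
\begin{equation}\label{robust}
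\Dd(c(t),\veps^{M'}\min\{1,g(t)^2\})\subset S
\end{equation}
in the range specified next.

In case {\rm(a)}, \eqref{robust} holds for $|t|\leq\veps^{-1/q}$, where $q$ is a large integer. The substitution $(\veps,t)\mapsto(\veps^q,t/\veps)$ turns $(c,g)$, once $g$ is made monic, into a block of order $d$ from $e_0$ to $e_l$.

In case {\rm(b)}, \eqref{robust} holds for all $t\in\R$. The polynomial $x$ has positive even degree, its leading coefficient is a positive real multiple of a power of $\veps$, and $y=\varphi_*(x)+o(x^{\omega_*})$ as $t\to\pm\infty$.
\end{lem}

\begin{proof}
Put $\varphi_j:=\varphi_{e_j}=\sum_{r>\omega}\alpha_{j,r}|x|^r$ for $0<j<l$. After reparametrizing, all blocks have the same exponent $a$, and $a$ is a common denominator of $\omega$ and the exponents of these cores. We call $s$ the variable of the given blocks and write $c_i=(x_i,y_i)=\veps^{-a}(X_i,Y_i)$ and $\mu_i:=\deg g_i$. We proceed in five steps.

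\smallskip\noindent{\bf Step 1.} \emph{Comparison of the cores.}

If $\omega=1$, put $\varphi_0:=\varphi_l:=0$ and $\Phi_i:=0$. Suppose $\omega<1$. On at least one side of $s=0$ the curve $c_i$ lies in an end $e_j$ with $0<j<l$. There $y_i-\varphi_j(x_i)=O(\veps^{-a\omega})$ for fixed $s$. Expand
$$
|x_i|^r=\veps^{-ar}|\ol{X}_i|^r(X_i/\ol{X}_i)^r
$$
in powers of $\veps$, and compare the coefficients of $\veps^{-ar}$ in decreasing order of $r$. Whenever $\alpha_{j,r}\neq0$, we find that $|\ol{X}_i|^r$ is the restriction of a meromorphic germ, so $rk_i\in\Z$.

Thus the expansion $\Phi_i$ of $\varphi_j(x_i)$ is a Laurent series in $\veps$ whose coefficients are meromorphic at $s=0$. On the other side of $s=0$ it is the expansion of $\sum_r(-1)^{rk_i}\alpha_{j,r}|x_i|^r$, which therefore approximates $y_i$ up to $O(|x_i|^\omega)$. Such an estimate determines the core, so
\begin{equation}\label{signs}
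\alpha_{i-1,r}=(-1)^{rk_i}\alpha_{i,r}
\end{equation}
for $1<i<l$. We define $\varphi_0$ and $\varphi_l$ by imposing \eqref{signs} for $i=1$ and $i=l$. In case (b) both equal $\varphi_{e_*}$.

For every $\omega$, the series $H_i:=\veps^{a\omega}(y_i-\Phi_i)$ has no negative powers of $\veps$. By (B4) its constant term $\ol{H}_i$ is independent of $\kappa$.

The \emph{height} of a point in a band of $e_j$ is $(y-\varphi_j(x))/|x|^\omega$. Let $\beta^-<\beta^+$ be the limit heights of the two boundaries of the band. For ends of width $\omega$ they are the numbers in \eqref{beta}. In case (a) we use only the bands of $e_0$ and $e_l$ met by the first and the last block. They contain remote points of bounded height and their ends have width $>\omega$. So again $\beta^-<\beta^+$, and at least one of the two is infinite.

\smallskip\noindent{\bf Step 2.} \emph{Construction of the leading terms.}

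Choose $t_1<\cdots<t_l$ and put $\pi:=\prod_i(t-t_i)$, $t_0:=-\infty$ and $t_{l+1}:=+\infty$. If $\omega=1$, define $b_i^0(s):=t_i+s$. If $\omega<1$, let $P:=\pm\prod_i(t-t_i)^{k_i}$ have on each $(t_j,t_{j+1})$ the sign of $x$ on the corresponding band. As $d>0$, we may assume $P'(t_i)\neq0$ whenever $k_i=0$. After reparametrizing the blocks of order $0$, there exist analytic germs $b_i^0$ with positive derivative such that $b_i^0(0)=t_i$ and $P\circ b_i^0=\ol{X}_i$.

Fix $M>a|\omega|+1$ such that (B3) holds for all blocks. If $\eta,s_0>0$ are small, then in the range $\veps^\eta\leq|s|\leq s_0$ we have $g_i(s)\neq0$ and $X_i/\ol{X}_i\to1$, and $|x_i|\to\infty$. In this range the height of $c_i(s)$ is
\begin{equation}\label{height}
\ol{H}_i(s)/|\ol{X}_i(s)|^\omega+O(\veps|s|^{-C})
\end{equation}
for a constant $C$, by Taylor's formula for the binomial series. We take $\eta<1/C$, so the error tends to $0$ uniformly. The first term in \eqref{height} belongs to $[\beta^-,\beta^+]$.

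On each side of $s=0$ we choose a \emph{safe direction}: upwards if the limit of this first term as $s\to0$ is $<\beta^+$, and downwards otherwise. Choose $\sigma_i=\pm1$ and an integer $N_i>\max\{k_i,(M+a)/\eta\}$ such that $\sigma_is^{N_i}$ points in the safe direction on both sides. Put
$$
H_i^*:=\ol{H}_i+\sigma_is^{2\mu_i+N_i},\qquad D:=\sum_i(2\mu_i+N_i).
$$

A pair of functions $(U,V)$ is \emph{good} at $t\in(t_j,t_{j+1})$ if:
\begin{itemize}
\item $V(t)/|U(t)|^\omega\in(\beta^-,\beta^+)$ for the band of $e_j$, when $\omega<1$,
\item $(U(t),V(t))\in\Delta_{e_j}$, when $\omega=1$.
\end{itemize}
The germ $(\ol{X}_i,H_i^*)\circ(b_i^0)^{-1}$ is good on a punctured neighborhood of $t_i$, with a margin at least a power of $|t-t_i|$.

Take $L>2\max_i|t_i|$. In case (b) with $\omega<1$, take it so large that $\xi t^{\omega d}/P^\omega\in(\beta^-,\beta^+)$ for $|t|\geq L/2$. Extend the previous germs to a continuous good pair $(U,V)$ on $[-2L,2L]\setminus\{t_1,\ldots,t_l\}$. We require $U=P$ if $\omega<1$, and $(U,V)=(1,\xi)$ for $|t|\geq L/2$ if $\omega=1$.

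Let $N$ be a large even integer. Subtract the principal parts of $V$ and apply Lemma \ref{weier}. After a change by a small multiple of $\pi^N$, which preserves goodness, we have $U\in\R[t]$ and $V\in\R[t,1/\pi]$. If $\omega<1$, we leave $U=P$ unchanged.

Next we control large values of $t$. Put $\vartheta:=\pi^N(t/L)^n$ and define:
\begin{align*}
(\ol{X},\ol{h})&:=(P,\ V\pm\vartheta)&&\text{in case (a)},\\
(\ol{X},\ol{h})&:=\big(P(1+\vartheta)^a,\ V+\xi t^{\omega d}((1+\vartheta)^{a\omega}-1)\big)&&\text{in case (b), $\omega<1$},\\
(\ol{X},\ol{h})&:=(U,V)+\vartheta\cdot(1,\xi)&&\text{in case (b), $\omega=1$}.
\end{align*}
In case (b) the integer $n$ is even. In case (a) we choose the sign and the parity of $n$ so that $\pm\vartheta$ points towards an infinite $\beta$, both for $t\leq-L/2$ and for $t\geq L/2$.

We claim: \emph{for $n$ large, $(\ol{X},\ol{h})$ is good on $\R\setminus\{t_1,\ldots,t_l\}$.} For $|t|\leq L/2$ the modification is $O(2^{-n}\pi^N)$. For $L/2\leq|t|\leq2L$ it moves the height towards an infinite $\beta$ in the first case. In the other two cases it replaces the height by a convex combination with $\xi t^{\omega d}/P^\omega$ or with $\xi$, respectively. For $|t|\geq2L$ the contribution of $V$ (and of $U$ in the third case) is negligible when $n$ is large. This proves the claim.

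As $t\to\pm\infty$, the height $\ol{h}/|\ol{X}|^\omega$ tends to an infinite $\beta$ in case (a) and to $\xi$ in case (b). In case (b) we also require $\omega\deg\ol{X}>D$.

All our modifications vanish to order $N$ at the points $t_i$. As $N$ is large, there exist analytic germs $\ol{b}_i$, which agree with $b_i^0$ to high order, such that
\begin{equation}\label{lead}
\ol{X}\circ\ol{b}_i=\ol{X}_i,\qquad\ol{h}\circ\ol{b}_i=\ol{H}_i+s^{2\mu_i+N_i}(\sigma_i+O(s)).
\end{equation}

\smallskip\noindent{\bf Step 3.} \emph{Construction of the higher order terms.}

Fix an integer $J>M+a$. Put $W:=(1+\vartheta)^a$ in case (b) with $\omega<1$, and $W:=1$ otherwise. We look for
$$
X=\ol{X}+W\sum_{0<j<J}\veps^jP_j,\qquad b_i=\ol{b}_i+\sum_{0<j<J}\veps^jb_{ij},
$$
with $P_j\in\Aa_0[t]$ of degree $<d$ and $b_{ij}\in\Aa_0\otimes\R\{s\}$, such that
\begin{equation}\label{xeq}
X\circ b_i\equiv X_i\pmod{\veps^J}.
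\end{equation}
The equation of order $j$ prescribes $(WP_j)\circ\ol{b}_i+(\ol{X}{}'\circ\ol{b}_i)b_{ij}$ in terms of the previous choices. We have $W(t_i)=1$, and $\ol{X}{}'\circ\ol{b}_i$ has order $\leq k_i$. So we choose $P_j$ by Hermite interpolation modulo $(t-t_i)^{k_i}$ for all $i$, and then obtain $b_{ij}$ by division.

Define $\Phi:=0$ if $\omega=1$, and otherwise
$$
\Phi:=\sum_r\alpha_{l,r}\,\veps^{-ar}\,W^r\prod_i(t-t_i)^{rk_i}\,(X/\ol{X})^r.
$$
The powers $W^r$ are polynomials, because $W\neq1$ only if $r>\omega>0$, and $ar\in\Z$. Also $X/\ol{X}=1+\sum_j\veps^jP_j/P$. Hence $\Phi$ is a Laurent series in $\veps$ with coefficients in $\Aa_0[t,1/\pi]$. By \eqref{signs} it is the expansion of $\varphi_j(\veps^{-a}X)$ on each interval $(t_j,t_{j+1})$. By \eqref{xeq} we have $\Phi\circ b_i\equiv\Phi_i$ modulo $\veps^{J-a}$.

Next we look for $h=\ol{h}+\sum_{0<j<J}\veps^jh_j$ with $h_j\in\Aa_0[t,1/\pi]$, and for $u_i\in\Bb$, such that
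$$
h\circ b_i\equiv H_i+g_i^2s^{N_i}u_i\pmod{\veps^J},\qquad u_i=\sigma_i+O(|s|+\veps).
$$
The equation of order $0$ is \eqref{lead}. The one of order $j$ prescribes the Laurent expansion of $h_j$ at $t_i$ modulo $(t-t_i)^{2\mu_i+N_i}$. It has a solution with $h_j=O(|t|^D)$ at infinity. Consequently
$$
(\Phi+\veps^{-a\omega}h)\circ b_i\equiv y_i+\veps^{-a\omega}g_i^2s^{N_i}u_i\pmod{\veps^{J-a}}.
$$
The right hand side has no pole at $s=0$. By induction on $j$, the coefficient of $\veps^j$ in $\Phi+\veps^{-a\omega}h$ has no pole at any $t_i$ for $j<J-a$. So it is a polynomial in $t$.

Let $y$ be the polynomial part of the expansion of $\Phi+\veps^{-a\omega}h$ at $t=\infty$. Since $\deg P_j<d$, its coefficients belong to $\Aa_0[\veps,1/\veps]$. We have just seen that
\begin{equation}\label{yeq}
y\equiv\Phi+\veps^{-a\omega}h\pmod{\veps^{J-a}}.
\end{equation}
Put $c:=(\veps^{-a}X,y)$.

\smallskip\noindent{\bf Step 4.} \emph{Exact interpolation of the stops.}

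As $g_i^2\equiv s^{2\mu_i}$ modulo $\veps$, repeated division gives $\Bb=\Aa[s]+g_i^2\Bb+\veps^J\Bb$. After changing $b_i$ by an element of $\veps^J\Bb$, we may assume $b_i\in\Aa[s]+g_i^2\Bb$. By (B2) we can write
$$
c\circ b_i-c_i-(0,\veps^{-a\omega}g_i^2s^{N_i}u_i)=\rho_i+g_i^2\rho_i',
$$
where $\rho_i$ is a pair of polynomials of degree $<2\mu_i$. The left hand side is divisible by $\veps^{J-a}$. Comparing the lowest powers of $\veps$, we see that $\rho_i$ and $\rho_i'$ are divisible by $\veps^{J-a}$ too.

Consider the $\Aa$-linear map $E\mapsto(E\circ b_i\bmod g_i^2)_i$ from the polynomials of degree $<2\sum_i\mu_i$ to $\bigoplus_i\Aa[s]/(g_i^2)$. Modulo $\veps$ it is given by an invertible real matrix, by Hermite interpolation. So it is bijective. We may therefore subtract from $c$ a pair of polynomials of degree $<D$, divisible by $\veps^{J-a}$, and obtain
\begin{equation}\label{exact}
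c\circ b_i=c_i+g_i^2\cdot\big((0,\veps^{-a\omega}s^{N_i}u_i)+O(\veps^{J-a})\big)\quad\text{for $|s|\leq s_0$},
\end{equation}
after shrinking $s_0$. This is our curve $c=(x,y)$.

Define $g:=\prod_i\prod_{g_i(z)=0}(t-b_i(z))$, where $z$ runs over the complex roots with their multiplicities. As $b_i\in\Aa[s]+g_i^2\Bb$, we have $g\in\Aa[t]$. For small $\veps$ each $b_i$ is a real biholomorphism on a fixed small disc. So $|g\circ b_i|$ and $|g_i|$ are comparable there, and real zeros correspond to real zeros. By \eqref{exact} the stops of $(c,g)$ are those of the blocks.

\smallskip\noindent{\bf Step 5.} \emph{The curve stays inside $S$.}

Suppose first $t=b_i(s)$ with $|s|\leq s_0$, and let $p\in\Dd(c(t),\frac14\veps^Mg_i(s)^2)$. By \eqref{exact},
$$
p=p'+(0,v),\qquad p'\in\Dd(c_i(s),\tfrac12\veps^Mg_i(s)^2),\qquad v:=\veps^{-a\omega}g_i^2s^{N_i}u_i.
$$
If $|s|\leq\veps^\eta$, the choice of $N_i$ gives $|v|\leq\frac12\veps^Mg_i(s)^2$, so $p\in S$ by (B3). If $|s|\geq\veps^\eta$, then $p'$ lies in the band of $c_i(s)$ and its height is given by \eqref{height} up to $o(1)$. The vertical displacement $v$ has the safe direction and changes the height by $O(|s|)$. So $p$ lies in the same band if $s_0$ and $\veps$ are small.

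On the rest of $[-L,L]$ we use \eqref{yeq}. The pair $(\veps^ax,\veps^{a\omega}(y-\varphi_j(x)))$ converges uniformly to the good pair $(\ol{X},\ol{h})$. Hence $S$ contains a disc centered at $c(t)$ whose radius is a positive constant times $\veps^{-a\omega}$. Thus \eqref{robust} holds on $[-L,L]$ with $M':=M+1$.

For $|t|\geq L$, the part of $\Phi+\veps^{-a\omega}h$ discarded in Step 3 is a convergent series in $\veps$ and $1/t$ divisible by $\veps^{J-a}$. The functions $\varphi_j$ are Lipschitz for large $|x|$. So, with $j=0$ or $j=l$,
\begin{equation}\label{tail}
\begin{split}
x&=\veps^{-a}\ol{X}\,(1+O(\veps/|t|))+O(\veps^{J-a}|t|^D),\\
y-\varphi_j(x)&=\veps^{-a\omega}(\ol{h}+O(\veps|t|^D))
\end{split}
\end{equation}
in the ranges of $t$ given in the statement.

In case (b) we have $\omega\deg\ol{X}>D$. So the height of $c(t)$ converges to $\ol{h}/\ol{X}{}^\omega$ uniformly for $|t|\geq L$ as $\veps\to0$, and it tends to $\xi$ as $t\to\pm\infty$. The leading term of $x$ is that of $\veps^{-a}\ol{X}$. All assertions follow in this case.

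In case (a) let $L\leq|t|\leq\veps^{-1/q}$ with $q$ large. By \eqref{tail} the height of $c(t)$ is $\ol{h}/|\ol{X}|^\omega+o(1)$. So it stays away from the finite $\beta$, if there is one. It is also $O(\veps^{-C'/q})$ for a constant $C'$ independent of $q$, whereas the height of a boundary with infinite $\beta$ grows at least like a fixed positive power of $|x|$. This gives \eqref{robust}. It also gives $y-\varphi_j(x)=o(|x|^{\omega(e_j)})$.

After the substitution $(\veps,t)\mapsto(\veps^q,t/\veps)$ we have $x=\veps^{-aq-d}(\pm t^d+O(\veps))$, and $y=O(|x|)$ for fixed $t\neq0$. Thus (B1), (B2) and (B3) hold. Condition (B4) holds because $\varphi_0$ and $\varphi_l$ do not depend on $\kappa$.
\end{proof}

\subsection{Sweeping an end}
In this subsection $K$ is a compact box whose factors include the parameter boxes of some touching blocks. Let $K'\subset K$ be the box obtained by removing the value $\lambda=0$ for each touching block whose side is not contained in $S$. A family of sets depending on $(\kappa,\veps)$ \emph{exhausts} an end $e$ if, for every small $\veps_0>0$, their union over $K'\times(0,\veps_0]$ contains all points of $e$ outside a bounded set. This property is preserved by reparametrizations.

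\begin{lem}\label{sweep}
Suppose that in Lemma {\rm\ref{glue}} the blocks $i$ and $i+1$ are the touching blocks of the two sides of an end $e$, with independent parameters. Then the sets $c([-L,L])$ exhaust $e$, where $L$ is the constant in the proof of that lemma.
\end{lem}
\begin{proof}
In both blocks give $w$ the value $w(\veps)$ of Example \ref{touch}, reparametrized along with the block. Fix admissible values for the parameters of the other blocks. If a side is contained in $S$, its remote points are stops with $\lambda=0$. It remains to consider $\Int(e)$.

Use on $\Int(e)$ the coordinates $(\rho,\zeta)$, where $\rho$ is the norm and $\zeta\in(0,1)$ is the polar angle, rescaled affinely between the two sides. Take the same $\lambda>0$ in both blocks. For $s>0$ small consider the arc $c([b_i(s),b_{i+1}(-s)])$. It lies in $\Int(S)$ by \eqref{robust}. By Step 5 it tends to infinity inside $e$ as $\veps\to0$, uniformly in $\lambda$ and $s$.

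Let $p\in\Int(e)$ have a larger norm than all points of all these arcs for $\veps=\veps_0$. Choose $\veps_1<\veps_0$ such that all the arcs for $\veps=\veps_1$ lie in $\{\rho>\rho(p)\}$. When $(\lambda,s)\to0$, the extremities of the arc approach the two sides from within the corresponding bands, uniformly for $\veps\in[\veps_1,\veps_0]$. So we can fix $\lambda,s>0$ such that $\zeta<\zeta(p)$ at one extremity and $\zeta>\zeta(p)$ at the other for all these $\veps$. By the Poincar\'e--Miranda theorem one of the arcs contains $p$.
\end{proof}

\section{Characterization of planar polynomial images}\label{s4}

\subsection{Proof of Theorem \ref{main3}}
The image of a polynomial map satisfies (ii), as one sees by restricting the map to segments. Now let $S$ satisfy (ii), and let $e,e'$ be two ends defined by a radius $R$. By transfer there exists a polynomial path $c:[0,1]\to S$ over $\RR$ such that $c(0)\in e$ and $c(1)\in e'$ are unbounded.

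The set $\{\|c\|>R\}$ has finitely many maximal intervals, and each of them is mapped into one end. Call such an interval \emph{long} if $c$ takes an unbounded value on it. Those that contain $0$ and $1$ are long. It is enough to prove: \emph{if a long interval $I$ does not contain $1$, its end is linked to the end of a later long interval.}

Let $t_0$ be the right extremity of $I$, so $\|c(t_0)\|=R$. Write $c(t_0+t)=\sum_jv_jt^j$ and put
$$
\lambda:=\min\{\|v_j\|^{-1/j}:\ j\geq1,\ v_j\neq0\}.
$$
The polynomial $\Gamma(s):=c(t_0+\lambda s)$ has bounded coefficients, and its limit $\gamma$ at $\veps=0$ is not constant. As $\Gamma$ is bounded for bounded $s$, the unbounded values of $c$ correspond to unbounded values of $s$. Hence $t_0-\lambda s\in I$ and $t_0+\lambda s<1$ for every real $s>0$.

Choose a real $s_0>0$ such that $\|\gamma(s)\|>R+1$ for $s\geq s_0$. For a small rational $\eta>0$, the difference $\Gamma-\gamma$ is infinitesimal on $[s_0,\veps^{-\eta}]$, and $t_0+\lambda\veps^{-\eta}<1$. So $t_0+\lambda[s_0,\veps^{-\eta}]$ is contained in a later long interval. Specializing $\Gamma$ at a sequence of real values of $\veps$ that tends to $0$ fast enough, we obtain the maps $\gamma_j$ of Definition \ref{link}.\qed

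\subsection{Proof of Theorem \ref{main2}}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow from the previous subsection. Assume (iii). Choose a curve $\gamma$ for each edge of $\Lambda(S)$. Choose the coordinates of \S\ref{ends} so that none of these curves has the vertical direction as its point at infinity.

A \emph{trajectory} over a box $K$ is a pair $(c,g)$, where $c=(x,y)\in\Aa_0[t]^2$ and $g\in\Aa_0[t]$, such that:
\begin{itemize}
\item $g$ is monic and $x$ is monic of positive even degree,
\item $y=\varphi_*(x)+o(x^{\omega_*})$ as $t\to\pm\infty$,
\item $c(t)\in S$ and $\Dd(c(t),\theta\min\{1,g(t)^2\})\subset S$ for all $(\kappa,t)\in K\times\R$, with $\theta>0$ locally uniform in $\kappa$.
\end{itemize}
Its \emph{trace} is the set of all points $c(t)$ for $(\kappa,t)\in K\times\R$. A trajectory and a number $\tau\in\R$ provide the block
\begin{equation}\label{tb}
\big(c(t/\veps),\ \veps^{\deg g}g(t/\veps)(t-\veps\tau)\big)
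\end{equation}
from $e_*$ to $e_*$. It has $a=k=\deg x$, and the limit in (B4) is $\xi|t|^{a\omega_*}$. Its stops belong to $S$ and include $c(\tau)$. By \eqref{axis} the pair $(\gamma_*(z_0+t^2),1)$ is a trajectory. We denote with $B_*$ the associated block for $\tau=0$.

\smallskip\noindent{\bf Step 1.} \emph{There exists a trajectory whose trace contains all points of $S$ outside a bounded set.}

If $S$ contains the complement of a disc, identify $\R^2$ with $\C$. Take $g:=1$ and $c:=(1+{\rm i}\xi)(t+{\rm i}\kappa)^4$, where $\kappa\geq\kappa_0$ and $\kappa_0$ is large.

Otherwise, take a closed walk in $\Lambda(S)$ that starts at $e_*$ and visits all ends. Lemma \ref{linkblock} assigns a block to each of its steps. Insert $B_*$ at the beginning. At one visit of each end insert consecutively the touching blocks of its two sides. We get a chain of blocks from $e_*$ to $e_*$ over a compact box $K$. All stops belong to $S$ for $\kappa\in K'$.

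Suppose the least width $\omega$ of an end in the chain is $<\omega_*$. Take a maximal run of consecutive ends of width $\omega$. It is preceded and followed by wider ends, so Lemma \ref{glue}(a) applies to the blocks adjacent to the run. Here $d>0$ because the first of these blocks joins two different ends.

Before the final substitution in Lemma \ref{glue}(a), multiply $g$ by $t-\tau$, where $\tau\in[-L,L]$ is a new parameter. This preserves \eqref{robust} after increasing $M'$, and it turns every point of $c([-L,L])$ into a stop. Each new stop is an old stop or an interior point of $S$. Replace the blocks adjacent to the run by the resulting block. By Lemma \ref{sweep} its stops exhaust each end whose touching blocks have just been absorbed. They still exhaust the ends that were exhausted by the stops of the absorbed blocks.

After finitely many such operations all ends in the chain have width $\omega_*$. Repeat the chain enough times to make $\omega_*d$ an even integer, and apply Lemma \ref{glue}(b). As $K$ is compact, its conclusions hold on $K\times(0,\veps_0]$ for some $\veps_0>0$. For parameters in $K'\times(0,\veps_0]$ the curves lie in $S$. They exhaust all ends, by Lemma \ref{sweep} and because the stops are preserved. Finally, replace $\veps$ by $\veps^{\deg x}$ and multiply $t$ by a suitable monomial in $\veps$ to make $x$ monic. After making $g$ monic, we have the required trajectory.

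\smallskip\noindent{\bf Step 2.} \emph{Each $p_0\in\cl(S)$ has a neighborhood whose intersection with $S$ is covered by the traces of finitely many trajectories.}

Cut $S$ with some lines through $p_0$. As $S\subset\cl(\Int(S))$, the set $S\setminus\{p_0\}$ is, near $p_0$, a finite union of narrow open sectors contained in $S$ and some of their boundary arcs. In suitable orthogonal coordinates centered at $p_0$, such a sector is
$$
\{(r^q,\ \alpha(r)+vr^b):\ 0<r<r_1,\ -u^-(r)<v<u^+(r)\}.
$$
Here $\alpha$ is a polynomial, $u^\pm$ are Nash functions that are positive at $0$, and the two boundary arcs are Lipschitz graphs. By symmetry it is enough to cover the half $v\geq0$ near $p_0$.

Let $f_0(r,w)$ be given by Lemma \ref{newton} for $n_0=u^+$ and $n_1=0$. Take $K:=[0,r_0]\times[-w_0,w_0]\times[0,1]$ so small that $0<f_0\leq u^+$ on $K$ and $|w(r)|\leq w_0$ for $r\leq r_0$. For $(r,w,\lambda)\in K$ and $0\leq t\leq1/C$ put
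$$
\ell(t):=\big((r+t)^q,\ \alpha(r+t)+\lambda f_0(r,w)(1-Ct)(r+t)^b\big).
$$
If $C$ is large, then $u^+(r+t)-u^+(r)(1-Ct)\geq t$. So the sector contains a disc centered at $\ell(t)$ whose radius is a positive constant times $t^{b+1}$.

We extend $\ell$ continuously to $K\times[0,2]$. First it moves along the curve $v=0$ to a point independent of the parameters. Then it follows an analytic path in $S$ to a point of $\Int(S)\setminus Z$ close to $\gamma_*(z_0)$, and a segment to $\gamma_*(z_0)$. It remains there for $t\in[\frac12,2]$. The analytic path meets $\partial S$ at finitely many times $\tau_j$, and it has finite contact with $Z$. Hence $\Dd(\ell(t),\theta g(t)^2)\subset S$ on $K\times[0,2]$, where $g$ is a high power of $t\prod_j(t-\tau_j)$ and $\theta>0$ is small.

By Lemma \ref{weier} there exists $\ell'\in\Aa_0[t]^2$ with $\|\ell'-\ell\|\leq\theta'g^2$, for $\theta'$ as small as we wish. In the original coordinates define
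$$
c(t):=\ell'(t)+\gamma_*(z(t))-\gamma_*(z_0),\qquad z(t):=z_0+g(t)^2t^n.
$$
On $[0,\frac12]$ we have $\|c-\ell\|\leq(\theta'+O(2^{-n}))g^2$. For $t\geq\frac12$ we have
$$
\|c-\gamma_*(z)\|=\|\ell'-\gamma_*(z_0)\|\leq\tfrac12\theta_*z.
$$
This holds on $[\frac12,2]$ if $\theta'$ is small, and then for $t\geq2$ if $n$ is large. For $n$ large the left hand side is also $o(z)$ as $t\to\infty$.

By \eqref{axis} the pair $(c(t^2),g(t^2))$ is a trajectory over any box contained in $K$ on which $c(0)=\ell(0)$ belongs to $S$. We impose $r>0$, and also $\lambda<1$ if the upper arc is not contained in $S$. The points $\ell(0)$ then cover the half sector near $p_0$, together with its upper arc if this arc lies in $S$. If $p_0\in S$, we cover it by taking $r=0$.

\smallskip\noindent{\bf Step 3.} \emph{There exists one regular family of polynomial curves through a common point whose union is $S$.}

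By Steps 1 and 2 and compactness, $S$ is the union of the traces of finitely many trajectories $(c_j,g_j)$ over boxes $K_j$. Form their blocks \eqref{tb} with independent parameters $\tau_j\in\R$, and add $B_*$. We obtain a chain over $K:=\prod_j(K_j\times\R)$. Repeat it to achieve the parity condition, and apply Lemma \ref{glue}(b).

For small $\veps$ the resulting curve $c$ lies in $S$. It passes through each point $c_j(\tau_j)$, whatever the value of $\veps$. It also passes through $p_*:=\gamma_*(z_0)$ at the time $\tau_*:=b_i(0)\in\Aa$, where $i$ is the index of a copy of $B_*$.

Each factor of $K$ is a point, a line, a closed half-line, or a closed or half-open bounded interval. These are images of $\R$ under regular functions: use $u^2$, $4u^2/(1+u^2)^2$ and $u^2/(1+u^2)$. So there is a regular surjection $\R^n\to K$, $u\mapsto\kappa(u)$.

The set of pairs $(u,\veps)$ for which no denominator of $c$ or $\tau_*$ vanishes, $c(\R)\subset S$, and $c$ passes through the previous points as stated is semialgebraic. For each $\rho$ it contains $\{\|u\|\leq\rho\}\times(0,\delta)$ for some $\delta>0$, which we may choose semialgebraic and non-increasing in $\rho$. Semialgebraic functions of one variable have polynomial growth. So we can take
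$$
\veps(u):=\frac{1}{C(1+\|u\|^2)^N}
$$
with $C$ and $N$ large. We obtain curves $c_u$, whose coefficients are regular functions of $u\in\R^n$, such that $\bigcup_uc_u(\R)=S$ and $c_u(\tau_*(u))=p_*$.

\smallskip\noindent{\bf Final Step.} \emph{Removal of the denominators.}

Write
$$
c_u(\tau_*(u)+t)=p_*+\frac{1}{G(u)}\sum_{j\geq1}F_j(u)t^j,
$$
where the $F_j$ are polynomial maps and $G$ is a polynomial with no real zero. Then
$$
f(u,t):=c_u(\tau_*(u)+G(u)t)=p_*+\sum_{j\geq1}F_j(u)G(u)^{j-1}t^j
$$
is a polynomial map and $f(\R^{n+1})=S$.\qed

\subsection{Proof of Theorem \ref{main1}}
The conditions are necessary by Theorem \ref{main3}. Suppose they hold. As $\Lambda(S)$ is connected, so is $S_\infty$. It has more than one point, so it is infinite. An end of width $<1$ has a single point at infinity, so some end has width $1$. Thus $S$ contains arbitrarily large discs, and Theorem \ref{main2} applies.\qed

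\section{Examples and the remaining case}\label{s5}

\subsection{A half-plane with a horn}
The following sets are open and connected, so they are connected by analytic paths. They have two ends, and $S_\infty$ is the whole line at infinity. By Theorem \ref{main1} each of them is a polynomial image exactly when its two ends are linked.

\begin{example}
The set $\{y<1\}\cup\{y>0,\ 0<xy<1\}$ is a polynomial image, because the vertical lines $x=1/(j+1)$ link its ends. The set $\{y<1\}\cup\{y>0,\ 1<xy<2\}$ is not. Indeed, a linking curve $\gamma=(x,y)$ would satisfy $x(s)\to0$ as $s\to+\infty$. So $x$ would be identically zero, which contradicts $xy\geq1$.
\end{example}

\begin{example}\label{dav}
For a rational number $0<\theta<1$ and $R>0$ let
$$
S_\theta:=\{y<R\}\cup\{x>0,\ y>0,\ x^\theta<y^2-x^3<2x^\theta\}.
$$
Suppose that $\gamma=(x,y)$ links the half-plane to the horn. Then $\deg x=2k$, $\deg y=3k$ and $\deg(y^2-x^3)=2k\theta$ for some $k\geq1$. The integer $k$ is odd because $y(s)\leq R$ as $s\to-\infty$. Davenport's inequality \cite{d} states that $\deg(y^2-x^3)\geq\frac12\deg x+1$ for non-constant polynomials with $y^2\neq x^3$. Thus \emph{$S_\theta$ is not a polynomial image if $\theta\leq\frac12$, nor if the denominator of $\theta$ is divisible by $4$.}

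On the other hand, the polynomials
$$
x:=\frac{s^{10}+6s^7+15s^4+12s}{9},\qquad y:=\frac{2s^{15}+18s^{12}+72s^9+144s^6+135s^3+27}{54}
$$
from \cite{bchs} satisfy $y^2-x^3=(3s^6+14s^3+27)/108$. Replace them by $(\lambda^2x,\lambda^3y)$, with $\lambda>0$ chosen so that $(y^2-x^3)/x^{3/5}\to\frac32$ as $s\to+\infty$. For $R$ large this curve is contained in $S_{3/5}$ and links its ends. So \emph{$S_{3/5}$ is a polynomial image for $R$ large.}
\end{example}

\subsection{Sets without large discs}\label{rest}
Sets whose ends are all very thin are excluded by an area estimate.

\begin{prop}\label{area}
Every two-dimensional polynomial image $S\subset\R^2$ has an end of width $>-1$.
\end{prop}
\begin{proof}
Restricting a parametrization to a suitable plane, we get a polynomial map $f:\R^2\to S$ whose Jacobian is not identically zero. Let $d$ be its degree. Almost all fibers have at most $d^2$ points. By the area formula, $f(\Dd(0,r))$ has area at least a positive constant times $r^2$ for $r$ large. It is contained in a disc of radius $O(r^d)$. But if all widths are $\leq-1$, the area of $S\cap\Dd(0,\rho)$ is $O(\log\rho)$.
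\end{proof}

Theorems \ref{main2} and \ref{main3} and Proposition \ref{area} leave undecided only sets that satisfy (iii) and whose maximal width $\omega$ lies in $(-1,0]$. They have one point at infinity, and their area inside $\Dd(0,\rho)$ grows like $\rho^{1+\omega}$.

Both answers occur in this range. A half-strip is not a polynomial image, because a non-constant linear form is bounded on it. The set $\{|y-x^2|\leq x\}$ is one, because a polynomial automorphism maps it onto a sector. More generally, the equivalence of (i) and (iii) holds for every set that contains arbitrarily large discs after a polynomial automorphism. We do not know the answer in the following case, where $\omega=-\frac{14}{15}$.

\begin{question}
Is $\{x\geq1,\ y\geq0,\ |y^2-x^3-x|\leq x^{3/5}\}$ a polynomial image?
\end{question}

\end{document}
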